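\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\kle}{\trianglelefteq}
\newcommand{\rest}{\upharpoonright}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Turing Degrees in Keisler's Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Malliaris and Shelah embedded $\Pow(\omega)/\mathrm{fin}$ into Keisler's order and asked whether the Turing degrees embed as well. We prove in $ZFC$ that they do. More generally, the countably generated ideals on $\omega$, ordered by inclusion, embed into Keisler's order on the supersimple theories of rank one, with countable suprema preserved. Hence so does every locally countable partial order of size at most $2^{\aleph_0}$, and, in a Borel way, every $\sigma$-compact quasi-order. It follows that Keisler equivalence cannot be classified by the orbits of any Polish group. Consistently, ``locally countable'' cannot be weakened to ``locally of size at most $\aleph_1$''.
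\end{abstract}

\section{Introduction}\label{sec1}

In \cite{Kei} Keisler proposed to compare theories by the saturation of their regular ultrapowers. By a theory we mean a complete countable first order theory with infinite models. A regular ultrafilter $D$ on $\lambda$ {\bf saturates} $T$ if $M^\lambda/D$ is $\lambda^+$-saturated for some $M\models T$. By \cite{Kei} the choice of $M$ does not matter.

\begin{description}
\item[$T\kle_\lambda T'$:] Every regular ultrafilter on $\lambda$ that saturates $T'$ saturates $T$.
\item[$T\kle T'$:] $T\kle_\lambda T'$ for all infinite $\lambda$.
\end{description}

\noindent The relation $\kle$ is {\bf Keisler's order}, and $T$, $T'$ are {\bf Keisler equivalent} if $T\kle T'\kle T$.

The stable theories form exactly two classes \cite[Chapter VI]{Sh}. Infinitely many classes were first found in \cite{MSinf}, and incomparable classes were obtained from a supercompact cardinal in \cite{Ul}. In \cite{MS} Malliaris and Shelah proved in $ZFC$ that there are continuum many pairwise incomparable simple theories, and that $\Pow(\omega)/\mathrm{fin}$ embeds into $\kle$. Among the problems with which that paper ends is the following:

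\begin{description}
\item[Question 13.6 (\cite{MS})] Is the structure of the Turing degrees embeddable into Keisler's order?
\end{description}

Under CH the answer is positive, since every Boolean algebra of size $\aleph_1$ embeds into $\Pow(\omega)/\mathrm{fin}$ \cite{Par}. That route cannot give a Borel embedding, because Turing equivalence is not hyperfinite \cite{SS}.

In this paper we show in $ZFC$ that the partial order of the Turing degrees embeds into $\kle$, and by a Borel map. The embedding factors through the following theorem. By an {\em ideal} we mean an ideal on $\omega$ containing the finite sets, possibly $\Pow(\omega)$ itself. If $\bar z=\langle z_k:k<\omega\rangle$ is a sequence of subsets of $\omega$, then $I(\bar z)$ is the ideal it generates.

\begin{theorem}\label{main}
There is a continuous map $\bar z\mapsto T(\bar z)$, whose values are supersimple theories of SU-rank one in a fixed vocabulary, such that:
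\begin{description}
\item[(a)] If $I(\bar z)\subseteq I(\bar w)$, then $T(\bar z)\kle T(\bar w)$.
\item[(b)] If $I(\bar z)\not\subseteq I(\bar w)$, then $T(\bar z)\kle_\lambda T(\bar w)$ fails for every uncountable $\lambda$.
\item[(c)] If $I(\bar w)$ is generated by $\bigcup_{i<\omega}I(\bar z^i)$, then $T(\bar w)$ is a least upper bound of the theories $T(\bar z^i)$, $i<\omega$, in Keisler's order.
\end{description}
\end{theorem}

Our debt to \cite{MS} should be made clear. From there come the idea of constraining a random bipartite graph by unary predicates on fast growing levels, the indexing of theories by sets of levels, and the construction of an ultrafilter along a c.c.c. iteration so that it saturates a prescribed family of these theories. Our Theorem~\ref{ultra} is an analogue of their ultrafilter construction. We prove it in full, for simpler theories that make the proof short. What we add is the passage from sets of levels to countably generated ideals, and the embedding and non-classification results which this makes possible.

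The paper is organized as follows. In Section~\ref{sec2} we define the theories $T(\bar z)$ and determine which ultrafilters saturate them. In Section~\ref{sec3} we construct the ultrafilters and prove Theor~\ref{main}. In Section~\ref{sec4} we embed the Turing degrees and several other orders; for the truth-table degrees we also preserve joins. In Section~\ref{sec5} we show that the countability assumptions in these results cannot be dropped. Section~\ref{sec6} contains two questions.

\section{Theories attached to ideals}\label{sec2}

We first fix the levels. Let $h_0=1$, and by recursion on $n$ let
$$M_n=\prod_{l<n}|X_l|,\qquad m_n=(h_n+1)M_n^{\,n},\qquad h_{n+1}=(n+1)m_n,$$
$$X_n=\{s\subseteq m_n:0\in s,\ |s|\le h_n\}.$$
The sequence $h_n$ is increasing and $h_n\ge n+1$. Let $X=\prod_nX_n$ and $Y=\prod_nm_n$.

The vocabulary has, for each $k<\omega$, a binary predicate $E_k$ and unary predicates $P_k$, $Q_k$, $U^k_{n,s}$ and $V^k_{n,i}$, where $n<\omega$, $s\in X_n$ and $i<m_n$.

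\begin{definition}\label{theory}
The axioms of $T(\bar z)$ are the following, for each $k<\omega$:
\begin{description}
\item[(i)] The sets $P_0,Q_0,P_1,Q_1,\ldots$ are pairwise disjoint, and $E_k\subseteq P_k\times Q_k$. For each $n$ the sets $U^k_{n,s}$ partition $P_k$, and the sets $V^k_{n,i}$ partition $Q_k$. We write $x(n)=s$ for $U^k_{n,s}(x)$ and $y(n)=i$ for $V^k_{n,i}(y)$, and call these values coordinates.

\item[(ii)] If $E_k(x,y)$ and $n\in z_k$, then $y(n)\in x(n)$.

\item[(iii)] Let $\sigma\in\prod_{n<N}X_n$ and let $A,B\subseteq Q_k$ be finite and disjoint. Suppose $|A|\le N$, and $a(n)\in\sigma(n)$ for $a\in A$ and $n\in z_k\cap N$. Then there are infinitely many $x\in P_k$ whose coordinates extend $\sigma$ and which are joined by $E_k$ to all of $A$ and none of $B$.

\item[(iv)] Let $\tau\in\prod_{n<N}m_n$ and let $A,B\subseteq P_k$ be finite and disjoint. Suppose $\tau(n)\in a(n)$ for $a\in A$ and $n\in z_k\cap N$. Then there are infinitely many $y\in Q_k$ whose coordinates extend $\tau$ and which are joined by $E_k$ to all of $A$ and none of $B$.
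\end{description}
\end{definition}

\begin{lemma}\label{qe}
$T(\bar z)$ is consistent and complete, eliminates quantifiers, and is supersimple of SU-rank one. The map $\bar z\mapsto T(\bar z)$ is continuous.
\end{lemma}

\pf To a model of (i) and (ii) we can add a witness for any instance of (iii) or (iv), joined only to the elements of $A$. In (iii) we let $x(n)=\{0\}\cup\{a(n):a\in A\}$ for $n\ge N$, which is in $X_n$ since $|A|\le N$. In (iv) we let $y(n)=0$ for $n\ge N$. Iterating this gives a model.

Suppose $C$ is a subset of a model and $C\cup\{c\}$ is a one point extension of $C$ satisfying (i) and (ii). Then the quantifier free type of $c$ over $C$ is finitely satisfiable in the model. If $c$ is in some $P_k$ or $Q_k$, this follows from (iii) or (iv) with $N$ large. Otherwise a finite part of the type is satisfied by elements of $P_k$ for large $k$. So the finite partial isomorphisms between two $\omega$-saturated models have the back-and-forth property. This gives completeness and quantifier elimination.

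Let $p(x,\bar a)$ be a complete $1$-type over a tuple $\bar a$ without repetitions, not realized in $\bar a$. Let $\langle\bar a_i:i<\omega\rangle$ be indiscernible with $\bar a_0=\bar a$. An element common to two of the $\bar a_i$ occupies the same position in both. Hence $\bigcup_ip(x,\bar a_i)$ describes a one point extension satisfying (i) and (ii), and is consistent. Thus no non-algebraic $1$-type divides over $\emptyset$, and the theory is supersimple of SU-rank one.

Finally, each sentence is decided by finitely many axioms, and each axiom depends on only a finite part of $\bar z$. \qed

Let $D$ be a regular ultrafilter on $\lambda$. We write ``a.e.'' for ``for a set of $t<\lambda$ belonging to $D$''. A function $d:\lambda\to\omega+1$ {\em tends to infinity} if for each $n<\omega$ we have $d(t)>n$ a.e.

\begin{definition}
\begin{enumerate}
\item $D$ is {\em separating} if the following holds. Suppose $f_\alpha:\lambda\to\omega$ and $\epsilon_\alpha\in2$ for $\alpha<\lambda$, and $f_\alpha(t)\ne f_\beta(t)$ a.e. whenever $\epsilon_\alpha\ne\epsilon_\beta$. Then there are $H_t\subseteq\omega$, $t<\lambda$, such that for each $\alpha$, a.e.,
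$$f_\alpha(t)\in H_t\iff\epsilon_\alpha=1.$$

\item $I(D)$ is the set of $z\subseteq\omega$ for which the following holds. Suppose $\eta_\alpha:\lambda\to Y$ for $\alpha<\lambda$, and for each $\alpha$ and $n$ we have $\eta_\alpha(t)(n)=0$ a.e. Then there is $S:\lambda\to X$ such that for each $\alpha$, a.e.,
$$\forall n\in z\ \big(\eta_\alpha(t)(n)\in S(t)(n)\big).$$
\end{enumerate}
\end{definition}

By repeating functions we can apply both clauses to families of size less than $\lambda$.

\begin{observation}\label{obs}
\begin{enumerate}
\item $I(D)$ is an ideal.
\item If $D$ is separating and $d_\alpha:\lambda\to\omega+1$, $\alpha<\lambda$, tend to infinity, then some $d:\lambda\to\omega$ tends to infinity and satisfies $d\le d_\alpha$ a.e. for each $\alpha$.
\end{enumerate}
\end{observation}

\pf 1. Closure under subsets is clear. For finite $z$ take $S(t)(n)=\{0\}$. If $S$ works for $z$ and $S'$ for $z'$, then use $S$ at the levels in $z$ and $S'$ at the others.

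2. This is a well-known argument. By regularity some $e:\lambda\to\omega$ tends to infinity, and we may replace $d_\alpha$ by $\min(d_\alpha,e)$. Choose sets $H_t$ such that each constant function is in $H_t$ a.e. and each $d_\alpha$ is outside $H_t$ a.e. Let $d(t)=\min(\{e(t)\}\cup(\omega\setminus H_t))$. \qed

\begin{theorem}\label{criterion}
A regular ultrafilter $D$ on $\lambda$ saturates $T(\bar z)$ if and only if $D$ is separating and $I(\bar z)\subseteq I(D)$.
\end{theorem}

\pf We represent an element of $P_k$ or $Q_k$ in an ultrapower by a function all of whose values are in that predicate.

Suppose $D$ saturates $T(\bar z)$, and let $M$ be an $\omega$-saturated model. For each $\eta\in Y$ there are infinitely many elements of $Q_k$ with coordinates $\eta$.

Let $y_i$, $i<\omega$, be distinct elements of $Q_0$ with all coordinates $0$. Given $f_\alpha$ and $\epsilon_\alpha$, let $a_\alpha(t)=y_{f_\alpha(t)}$. By (iii), the set
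$$\{P_0(x)\}\cup\{E_0(x,a_\alpha):\epsilon_\alpha=1\}\cup\{\neg E_0(x,a_\alpha):\epsilon_\alpha=0\}$$
is finitely satisfiable in $M^\lambda/D$. If $x$ realizes it, then $H_t=\{i:E_0(x(t),y_i)\}$ is as required. So $D$ is separating.

Given $k$ and functions $\eta_\alpha$ as in the definition of $I(D)$, let $a_\alpha(t)\in Q_k$ have coordinates $\eta_\alpha(t)$. In the ultrapower all coordinates of $a_\alpha$ are $0$. Hence $\{E_k(x,a_\alpha):\alpha<\lambda\}$ is finitely satisfiable, and is realized by some $x$. Let $S(t)$ be the sequence of coordinates of $x(t)$. By (ii), $S$ is as required for $z_k\in I(D)$.

Conversely, suppose $D$ is separating and each $z_k$ is in $I(D)$. Let $M$ be a model with universe $\omega$. Let $p$ be a complete $1$-type over $C\subseteq M^\lambda/D$, where $|C|\le\lambda$, and assume $p$ is not realized in $C$. By regularity there are finite sets $C_t\subseteq C$ such that each $c\in C$ is in $C_t$ a.e. In each case below there are infinitely many candidates for $x(t)$, and we choose one outside $\{c(t):c\in C_t\}$. By Lemma~\ref{qe} it suffices to realize the quantifier free part of $p$.
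\medskip

\noindent{\bf Case 1:} $p$ contains no $P_k(x)$ and no $Q_k(x)$. Choose $x(t)\in P_{e(t)}$, where $e:\lambda\to\omega$ tends to infinity.
\medskip

\noindent{\bf Case 2:} $P_k(x)\in p$. Let $\sigma\in X$ be the coordinates prescribed by $p$. Let $A=\{a\in C:E_k(x,a)\in p\}$ and $B=(C\cap Q_k)\setminus A$. Choose $H_t$ so that each $a\in A$ is in $H_t$ a.e. and each $b\in B$ is outside $H_t$ a.e.

For $a\in A$ let $d_a(t)$ be the least $n\in z_k$ with $a(t)(n)\notin\sigma(n)$, or $\omega$ if there is none. By (ii), $d_a$ tends to infinity. Let $d$ be a lower bound of these functions as in Observation~\ref{obs}. Let $\eta_a(t)(n)$ be $0$ for $n<d(t)$ and $a(t)(n)$ otherwise, and apply $z_k\in I(D)$ to get $S$. Put
$$\sigma_t(n)=\begin{cases}\sigma(n)&\text{if }n<d(t),\\ S(t)(n)&\text{otherwise.}\end{cases}$$
Then for each $a\in A$ we have a.e.
\begin{equation}\label{cover}
a(t)\in H_t\quad\text{and}\quad\forall n\in z_k\ \big(a(t)(n)\in\sigma_t(n)\big).
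\end{equation}
Let $A_t$ be the set of $a(t)$ such that $a\in A\cap C_t$ satisfies (\ref{cover}) at $t$, and let $B_t=\{b(t):b\in B\cap C_t\}\setminus H_t$. Apply (iii) to $A_t$, $B_t$ and $\sigma_t\rest N$, where $N=\max(d(t),|A_t|)$, to get $x(t)$. Then $x$ realizes $p$.
\medskip

\noindent{\bf Case 3:} $Q_k(x)\in p$. Let $\tau\in Y$ be the coordinates prescribed by $p$. Let $A=\{a\in C:E_k(a,x)\in p\}$ and $B=(C\cap P_k)\setminus A$, and define $H_t$ and $B_t$ as before. For $a\in A$ let $d_a(t)$ be the least $n\in z_k$ with $\tau(n)\notin a(t)(n)$, or $\omega$. Again let $d$ be a lower bound tending to infinity. Apply (iv) to $\tau\rest d(t)$, to $B_t$, and to
$$A_t=\{a(t):a\in A\cap C_t,\ a(t)\in H_t,\ d(t)\le d_a(t)\}.$$
The resulting function realizes $p$. \qed

\section{Ultrafilters with a prescribed ideal}\label{sec3}

We use the method of separation of variables of \cite{MSdiv}. A filter $D_0$ on $\lambda$ is {\em $\lambda^+$-good} if, whenever $G_u\in D_0$ for $u\in[\lambda]^{<\aleph_0}$ and $u\subseteq v$ implies $G_v\subseteq G_u$, there are $G'_\alpha\in D_0$ with $\bigcap_{\alpha\in u}G'_\alpha\subseteq G_u$ for all non-empty $u$. The following is the existence theorem of \cite{MSdiv}, combined with the result of the same paper that excellent filters are good.

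\begin{fact}[\cite{MSdiv}]\label{exist}
Suppose $\BB$ is a complete Boolean algebra with the $\lambda^+$-c.c. and $|\BB|\le2^\lambda$. Then there is a surjective homomorphism $j:\Pow(\lambda)\to\BB$ such that $D_0=j^{-1}(1)$ is a regular $\lambda^+$-good filter.
\end{fact}

If $\mathcal U$ is an ultrafilter of $\BB$, then $D=j^{-1}(\mathcal U)$ is a regular ultrafilter on $\lambda$. We need one consequence of goodness.

\begin{lemma}\label{lift}
Let $A_u\subseteq\lambda$ for $u\in[\lambda]^{<\aleph_0}$, with $A_\emptyset=\lambda$. Suppose $b_\alpha\in\mathcal U$, $\alpha<\lambda$, and $\bigwedge_{\alpha\in u}b_\alpha\le j(A_u)$ for all $u$. Then there are finite sets $u(t)\subseteq\lambda$ such that $t\in A_{u(t)}$ for all $t$, and each $\alpha$ is in $u(t)$ a.e.
\end{lemma}

\pf Choose $B_\alpha\subseteq\lambda$ with $j(B_\alpha)=b_\alpha$. The sets
$$G_u=\bigcap_{v\subseteq u}\Big(A_v\cup\bigcup_{\alpha\in v}(\lambda\setminus B_\alpha)\Big)$$
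are in $D_0$. Take $G'_\alpha$ by goodness. By regularity we may assume that each $t$ is in only finitely many $G'_\alpha$. Let $u(t)=\{\alpha:t\in B_\alpha\cap G'_\alpha\}$. If $u(t)\ne\emptyset$, then $t\in G_{u(t)}$, and so $t\in A_{u(t)}$. \qed

\begin{theorem}\label{ultra}
Suppose $\lambda$ is uncountable and $J$ is an ideal. Then there is a separating regular ultrafilter $D$ on $\lambda$ with $I(D)=J$.
\end{theorem}

\pf For $z\subseteq\omega$ let
$$\LL_z=\Big\{S\in\prod_{n\in z}X_n:\ \{|S(n)|:n\in z\}\text{ is bounded}\Big\},$$
where $S'$ is stronger than $S$ if $S'(n)\supseteq S(n)$ for all $n\in z$. This is a form of localization forcing, see \cite{BJ}. The use of fast growing levels to keep such problems apart goes back at least to \cite{GS}.

Two conditions with the same bound $k$ are compatible if they agree at the levels below $2k$. So $\LL_z$ is $\sigma$-linked. The pointwise union of a generic filter is an element of $\prod_{n\in z}X_n$. Let $\CC$ be the forcing of finite partial functions from $\lambda$ to $2$.

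Let $\kappa=2^\lambda$, and let $\langle\PP_\xi,\dot\QQ_\xi:\xi<\kappa\rangle$ be a finite support iteration, with limit $\PP_\kappa$, such that:
\begin{description}
\item[(P-a)] $\QQ_0$ consists of the finite partial functions $p$ on $\omega_1\times\omega$ with $p(\alpha,n)<m_n$. It adds reals $\dot c_\alpha\in Y$, $\alpha<\omega_1$.
\item[(P-b)] For $\xi>0$, either $\dot\QQ_\xi$ is $\CC$, or it is $\LL_{z_\xi}$ as defined in $V^{\PP_\xi}$, for some $z_\xi\in J$. In the second case we call $\xi$ a {\em localization stage}.
\item[(P-c)] $\CC$ is used at $\kappa$ stages, and so is $\LL_z$ for each $z\in J$.
\end{description}
Let $\BB_\xi$ be the completion of $\PP_\xi$, regarded as a complete subalgebra of $\BB=\BB_\kappa$. Then $\BB$ is c.c.c. and $|\BB|\le\kappa^{\aleph_0}=\kappa$. Since $\mathrm{cf}(\kappa)>\lambda$, any $\lambda$ elements of $\BB$ lie in some $\BB_\xi$ with $\xi<\kappa$. Fix $j$ as in Fact~\ref{exist}.
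\medskip

\noindent{\bf Claim:} Suppose $z\subseteq\omega$ is not in $J$, and $b_\alpha\in\BB$, $\alpha<\omega_1$, are non-zero. Then there are $n\in z$, a set $W\subseteq m_n$ with $|W|>h_n$, and ordinals $\alpha_i$, $i\in W$, such that
$$\bigwedge_{i\in W}\big(b_{\alpha_i}\wedge\bv{\dot c_{\alpha_i}(n)=i}\big)\ne0.$$

Call $p\in\PP_\kappa$ {\em determined} if $0$ is in its support and for each $\xi$ in its support the following holds. If $\xi$ is a localization stage, then $p\rest\xi$ forces a specific bound for $p(\xi)$. Otherwise $p(\xi)$ is the canonical name of a finite function. By induction on the length of the iteration the determined conditions are dense. Choose determined $p_\alpha\le b_\alpha$.

By the $\Delta$-system lemma there are an uncountable $Z\subseteq\omega_1$, a finite set $\Delta$ and $k<\omega$ such that:
\begin{itemize}
\item The supports of the $p_\alpha$, $\alpha\in Z$, form a $\Delta$-system with root $\Delta$.
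\item For $\alpha\in Z$, all the bounds for $p_\alpha$ are at most $k$, and $\mathrm{dom}(p_\alpha(0))\subseteq\omega_1\times k$.
\item If $\xi\in\Delta$ is not a localization stage, then the finite functions $p_\alpha(\xi)$, $\alpha\in Z$, are pairwise compatible.
\end{itemize}
Since $z\notin J$, we can choose $n\in z$ with $n\ge\max(k,|\Delta|)$ such that $n\notin z_\xi$ for every localization stage $\xi\in\Delta$. Choose distinct $\alpha_i\in Z$, $i<m_n$, and write $p^i$ for $p_{\alpha_i}$.

We go through the finitely many ordinals in the supports of the $p^i$ in increasing order. On reaching $\xi>0$ we will have a set $W\subseteq m_n$ and a condition $q\in\PP_\xi$ which extends $p^i\rest\xi$ for all $i\in W$. We start with $W=m_n$ and
$$q(0)=\bigcup_{i<m_n}p^i(0)\ \cup\ \{((\alpha_i,n),i):i<m_n\}.$$

\noindent{\bf Case 1:} $\xi\notin\Delta$. At most one $p^i$ with $i\in W$ has $\xi$ in its support. If there is one, let $q(\xi)=p^i(\xi)$.
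\medskip

\noindent{\bf Case 2:} $\xi\in\Delta$ and $\dot\QQ_\xi=\CC$. Let $q(\xi)=\bigcup_{i\in W}p^i(\xi)$.
\medskip

\noindent{\bf Case 3:} $\xi\in\Delta$ is a localization stage. Extend $q$ in $\PP_\xi$ so that it decides $p^i(\xi)\rest n$ for all $i\in W$. There are at most $M_n$ possible values. Shrink $W$, by a factor of at most $M_n$, so that these values are all equal. Let $q(\xi)$ name the pointwise union of the $p^i(\xi)$, $i\in W$.

This union is forced to be a condition. At the levels below $n$ the $p^i(\xi)$ agree. The level $n$ is not in $z_\xi$. At a level $l>n$ the union has size at most $km_n\le h_{n+1}\le h_l$.
\medskip

Case 3 occurs at most $n$ times, so in the end $|W|\ge m_n/M_n^{\,n}=h_n+1$. The final $q$ proves the Claim.
\medskip

\noindent{\bf The ultrafilter:} We consider two kinds of {\em tasks}.
\begin{description}
\item[(T-a)] A set $z\in J$, together with names $\dot\eta_\alpha$, $\alpha<\lambda$, for elements of $Y$. The names are given by the Boolean values $\bv{\dot\eta_\alpha(n)=i}$.
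\item[(T-b)] A sequence $\langle\epsilon_\alpha:\alpha<\lambda\rangle\in2^\lambda$, together with a name for an equivalence relation $\sim$ on $\lambda$. The name is given by the Boolean values $\bv{\alpha\sim\beta}$.
\end{description}
There are at most $\kappa^\lambda=\kappa$ tasks. By (P-c) we can assign to distinct tasks distinct stages $\xi>0$, so that the Boolean values of the task are in $\BB_\xi$, and $\dot\QQ_\xi$ is $\LL_z$ for (T-a) and $\CC$ for (T-b).

We construct an increasing sequence of ultrafilters $\mathcal U_\xi$ of $\BB_\xi$, $1\le\xi<\kappa$. Let $\mathcal U_1$ contain $\bv{\dot c_\alpha(n)=0}$ for all $\alpha<\omega_1$ and $n<\omega$. At later stages we extend arbitrarily, except in the following two situations.

Suppose $\xi$ is assigned to a task (T-a), and all $\bv{\dot\eta_\alpha(n)=0}$ are in $\mathcal U_\xi$. Let $\dot S$ be the element of $\prod_{n\in z}X_n$ added at stage $\xi$. We put into $\mathcal U_{\xi+1}$ the elements
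$$b_\alpha=\bv{\forall n\in z\ (\dot\eta_\alpha(n)\in\dot S(n))},\qquad\alpha<\lambda.$$
To see that this is possible, let $b\in\mathcal U_\xi$ and let $u\subseteq\lambda$ be finite. We may assume that $b$ forces $\dot\eta_\alpha(n)=0$ for $\alpha\in u$ and $n<|u|$. Then $b$ forces that $n\mapsto\{0\}\cup\{\dot\eta_\alpha(n):\alpha\in u\}$, for $n\in z$, is a condition of $\LL_z$. Hence $b\wedge\bigwedge_{\alpha\in u}b_\alpha\ne0$.

Suppose $\xi$ is assigned to a task (T-b), and $\bv{\alpha\not\sim\beta}\in\mathcal U_\xi$ whenever $\epsilon_\alpha\ne\epsilon_\beta$. Let $\dot g:\lambda\to2$ be the function added at stage $\xi$. We put into $\mathcal U_{\xi+1}$ the elements
$$b_\alpha=\bv{\dot g(\min\{\beta:\beta\sim\alpha\})=\epsilon_\alpha},\qquad\alpha<\lambda.$$
Given $b\in\mathcal U_\xi$ and a finite $u$, we may assume that $b$ forces $\alpha\not\sim\beta$ for all $\alpha,\beta\in u$ with $\epsilon_\alpha\ne\epsilon_\beta$. Then $b$ forces that the demands on $\dot g$ coming from $u$ form a condition of $\CC$. So this too is possible.

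Let $\mathcal U=\bigcup_\xi\mathcal U_\xi$ and $D=j^{-1}(\mathcal U)$.
\medskip

\noindent{\bf $D$ is separating:} Given $f_\alpha$ and $\epsilon_\alpha$, the values
$$\bv{\alpha\sim\beta}=j(\{t:f_\alpha(t)=f_\beta(t)\})$$
define a task (T-b) whose hypothesis holds. Its elements $b_\alpha\in\mathcal U$ satisfy $b_\alpha\wedge b_\beta\le\bv{\alpha\not\sim\beta}$ when $\epsilon_\alpha\ne\epsilon_\beta$. So Lemma~\ref{lift} applies to
$$A_u=\{t:f_\alpha(t)\ne f_\beta(t)\text{ for all }\alpha,\beta\in u\text{ with }\epsilon_\alpha\ne\epsilon_\beta\}.$$
Let $H_t=\{f_\alpha(t):\alpha\in u(t),\ \epsilon_\alpha=1\}$.
\medskip

\noindent{\bf $J\subseteq I(D)$:} Given $z\in J$ and functions $\eta_\alpha$, the values
$$\bv{\dot\eta_\alpha(n)=i}=j(\{t:\eta_\alpha(t)(n)=i\})$$
define a task (T-a) whose hypothesis holds. Let $b_\alpha\in\mathcal U$ be its elements, and let
$$A_u=\{t:\{0\}\cup\{\eta_\alpha(t)(n):\alpha\in u\}\in X_n\text{ for all }n\in z\}.$$
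Only the levels $n<|u|$ matter here. So $A_u$ is a finite Boolean combination of the sets $\{t:\eta_\alpha(t)(n)=i\}$, and $j(A_u)$ is the Boolean value of the same statement about the $\dot\eta_\alpha$. Hence $j(A_u)\ge\bigwedge_{\alpha\in u}b_\alpha$. Apply Lemma~\ref{lift}, and let
$$S(t)(n)=\{0\}\cup\{\eta_\alpha(t)(n):\alpha\in u(t)\}$$
for $n\in z$, and $S(t)(n)=\{0\}$ for other $n$.
\medskip

\noindent{\bf $I(D)\subseteq J$:} As $j$ is onto, finite partitions of unity lift to partitions of $\lambda$. So there are $\eta_\alpha:\lambda\to Y$, $\alpha<\omega_1$, with
$$j(\{t:\eta_\alpha(t)(n)=i\})=\bv{\dot c_\alpha(n)=i}.$$
By the choice of $\mathcal U_1$, for each $\alpha$ and $n$ we have $\eta_\alpha(t)(n)=0$ a.e.

Suppose $z\in I(D)\setminus J$, and let $S$ be as in the definition of $I(D)$ for these functions. Define a name $\dot S$ for an element of $X$ by $\bv{\dot S(n)=s}=j(\{t:S(t)(n)=s\})$. Let
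$$b_\alpha=j(\{t:\forall n\in z\ (\eta_\alpha(t)(n)\in S(t)(n))\}).$$
Then $b_\alpha\in\mathcal U$, and $b_\alpha\le\bv{\dot c_\alpha(n)\in\dot S(n)}$ for each $n\in z$. The Claim gives $n$, $W$ and a non-zero element which forces $W\subseteq\dot S(n)$. This contradicts $|W|>h_n$. \qed

\noindent{\bf Proof of Theorem~\ref{main}. } The general properties of the map are in Lemma~\ref{qe}, and (a) follows from Theorem~\ref{criterion}.

For (b), apply Theorem~\ref{ultra} to $J=I(\bar w)$. By Theorem~\ref{criterion} the resulting ultrafilter saturates $T(\bar w)$ but not $T(\bar z)$.

For (c), recall that $I(D)$ is an ideal. So by Theorem~\ref{criterion} a regular ultrafilter saturates $T(\bar w)$ if and only if it saturates every $T(\bar z^i)$. Hence a theory is above $T(\bar w)$ if and only if it is above every $T(\bar z^i)$. \qed

\section{Embeddings into Keisler's order}\label{sec4}

It is convenient to get rid of the finite sets. Let $\Omega$ be a non-empty countable set, and let $\bar a$ and $\bar b$ be $\omega$-sequences of subsets of $\Omega$. We write $\bar a\preceq\bar b$ if each $a_k$ is contained in a finite union of sets $b_l$. Identify $\Omega\times\omega$ with $\omega$, and let $T[\bar a]=T(\langle a_k\times\omega:k<\omega\rangle)$.

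The set $a\times\omega$ is almost contained in $b\times\omega$ only if $a\subseteq b$. So Theorem~\ref{main} gives
\begin{equation}\label{red}
T[\bar a]\kle T[\bar b]\iff\bar a\preceq\bar b.
\end{equation}
Moreover, merging countably many sequences into one produces a least upper bound.

An {\em embedding} of a quasi-order $(\Pi,\le)$ is a map $x\mapsto T_x$ such that $x\le y$ if and only if $T_x\kle T_y$. All our embeddings take their values among the theories $T(\bar z)$. A quasi-order is {\em locally countable} if each element has only countably many predecessors.

\begin{theorem}\label{loc}
Every locally countable quasi-order of size at most $2^{\aleph_0}$ embeds into Keisler's order. If it is a Borel quasi-order on a standard Borel space, then the embedding can be chosen Borel.
\end{theorem}

\pf We may assume $\Pi\subseteq2^\omega$, and in the second case that $\Pi$ is a Borel subset. Let $\Omega=2^{<\omega}$, and for $v\in2^\omega$ let $br(v)=\{v\rest n:n<\omega\}$. For $x\in\Pi$ let $\bar a(x)$ list the sets $br(v)$ with $v\le x$.

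A branch is covered by finitely many branches only if it is one of them. So $\bar a(x)\preceq\bar a(y)$ if and only if every $v\le x$ satisfies $v\le y$, that is, if and only if $x\le y$. Now use (\ref{red}). In the Borel case the predecessors of $x$ can be listed by Borel functions of $x$, by the Lusin--Novikov theorem \cite[18.10]{Kec}. \qed

This answers Question 13.6 of \cite{MS}:

\begin{corollary}\label{turing}
There is a Borel map $x\mapsto T_x$ from $2^\omega$ to supersimple theories of SU-rank one such that $x$ is Turing reducible to $y$ if and only if $T_x\kle T_y$.
\end{corollary}

Theorem~\ref{loc} applies equally to the enumeration degrees, the arithmetical degrees and the hyperdegrees. Next we treat orders with uncountable initial segments. The use of compact sections in part 1 follows Rosendal \cite{Ros}.

\begin{theorem}\label{ksigma}
The following quasi-orders have Borel embeddings into Keisler's order:
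\begin{enumerate}
\item Every quasi-order on a Polish space $\Pi$ which is a $\sigma$-compact subset of $\Pi^2$.
\item Inclusion modulo $J$ on $\Pow(\omega)$, for every analytic P-ideal $J$.
\end{enumerate}
\end{theorem}

\pf 1. Write $\le$ as an increasing union of compact relations $R_k$. Let $R'_k$ be the union of the $i$-fold compositions of $R_k$ for $1\le i\le k+1$. This is a compact subset of $\le$. Let $C_k(x)=\{v:(v,x)\in R'_k\}$. Let $\Omega$ be a countable base of $\Pi$, and let
$$a_k(x)=\{O\in\Omega:O\cap C_k(x)\ne\emptyset\}.$$
These sets increase with $k$. Each set $\{x:O\in a_k(x)\}$ is $\sigma$-compact, so $x\mapsto\bar a(x)$ is Borel.

If $(x,y)\in R_l$, then $C_k(x)\subseteq C_{k+l+1}(y)$ for all $k$. So $\bar a(x)\preceq\bar a(y)$. Conversely, suppose $\bar a(x)\preceq\bar a(y)$. Choose $k$ with $x\in C_k(x)$, and $l$ with $a_k(x)\subseteq a_l(y)$. Every basic neighborhood of $x$ meets the closed set $C_l(y)$. Hence $x\in C_l(y)$ and $x\le y$.

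2. By \cite{Sol} there is a lower semicontinuous submeasure $\varphi$ on $\omega$ such that $J=\{x:\lim_l\varphi(x\setminus l)=0\}$. Let $\Omega$ consist of the non-empty finite subsets of $\omega$, and let
$$a_k(x)=\{s\in\Omega:\min s<k\ \text{ or }\ \varphi(s\cap x)>2^{-k}\}.$$
These sets increase with $k$ and depend continuously on $x$.

Suppose $x\setminus y\in J$. Given $k$, choose $l>k$ with $\varphi((x\setminus y)\setminus l)<2^{-k-1}$. If $s\in a_k(x)$ and $\min s\ge l$, then $\varphi(s\cap y)>2^{-k-1}\ge2^{-l}$. So $a_k(x)\subseteq a_l(y)$.

Suppose $x\setminus y\notin J$. By lower semicontinuity there is $k$ such that for every $l$ some finite $s\subseteq(x\setminus y)\setminus l$ has $\varphi(s)>2^{-k}$. This $s$ is in $a_k(x)\setminus a_l(y)$. \qed

\begin{corollary}
Keisler equivalence of supersimple theories of SU-rank one is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group. In particular, it has no Borel classification by countable structures up to isomorphism.
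\end{corollary}

\pf The relation $E_1$ of eventual agreement on $(2^\omega)^\omega$ is $\sigma$-compact. By Theorem~\ref{ksigma} it is Borel reducible to Keisler equivalence of these theories. By \cite{KL} it is not Borel reducible to any such orbit equivalence relation. \qed

The embedding of Corollary~\ref{turing} does not preserve joins. For reducibilities given by continuous operations we can do better.

\begin{theorem}\label{joins}
Let $f_e:2^\omega\times2^\omega\to2^\omega$, $e<\omega$, be continuous, and let $\langle C\rangle$ denote the closure of $C\subseteq2^\omega$ under these operations. There are theories $T_C$, for non-empty countable $C\subseteq2^\omega$, such that
$$T_C\kle T_{C'}\iff C\subseteq\langle C'\rangle,$$
and $T_{C\cup C'}$ is a least upper bound of $T_C$ and $T_{C'}$.
\end{theorem}

\pf For finite $F\subseteq2^\omega$ and $n<\omega$ let $F^{n,0}=F$ and
$$F^{n,r+1}=F^{n,r}\cup\{f_e(x,y):e\le n,\ x,y\in F^{n,r}\}.$$
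For each $n$ and $p$ use uniform continuity to choose $p=p_0\le p_1\le\dots\le p_n$ such that, for $e\le n$ and $k<n$, the value $f_e(x,y)\rest p_k$ is determined by $x\rest p_{k+1}$ and $y\rest p_{k+1}$.

Let $\Omega$ be the set of triples $(n,p,F)$, where $F$ is a finite set of eventually zero sequences. Let $a_k(x)$ consist of the triples such that either $n<k$, or $n\ge k$ and no member of $F^{n,n-k}$ agrees with $x$ below $p_k$. Let $\bar a(C)$ list the sets $a_k(x)$ with $x\in C$ and $k<\omega$, and let $T_C=T[\bar a(C)]$. The assertion about least upper bounds follows from Theorem~\ref{main}(c).

Suppose $x=f_e(y,y')$. We show that
$$a_k(x)\subseteq a_{k+1}(y)\cup a_{k+1}(y')\cup a_e(y).$$
If $(n,p,F)$ is not in the right hand side, then $n\ge k+1$ and $n\ge e$. Also, some $v,v'\in F^{n,n-k-1}$ agree with $y,y'$, respectively, below $p_{k+1}$. Then $f_e(v,v')\in F^{n,n-k}$ agrees with $x$ below $p_k$, so the triple is not in $a_k(x)$. By induction on terms, $C\subseteq\langle C'\rangle$ implies $\bar a(C)\preceq\bar a(C')$.

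Now suppose $x\in C\setminus\langle C'\rangle$. Given a finite $G\subseteq C'$ and $n<\omega$, we find a triple in $a_0(x)$ which is in no $a_l(y)$ with $y\in G$ and $l\le n$. Choose $p$ so that no member of the finite set $G^{n,n}$ agrees with $x$ below $p$. Let $F$ be obtained from $G$ by changing all digits from $p_n$ on to zero.

By induction on $r\le n$, each member of $F^{n,r}$ agrees with a member of $G^{n,r}$ below $p_{n-r}$. Hence $(n,p,F)\in a_0(x)$. On the other hand, each $y\in G$ agrees with a member of $F$ below $p_n$. So the triple is not in $a_l(y)$ for $l\le n$. Thus $\bar a(C)\not\preceq\bar a(C')$. \qed

\begin{corollary}
The truth-table degrees embed into Keisler's order as an upper semilattice.
\end{corollary}

\pf Let $f_e(x,y)$ be the result of applying the $e$-th truth-table functional to $x\oplus y$. Then $\langle\{x\}\rangle$ is the set of reals truth-table reducible to $x$, and $\langle\{x,y\}\rangle=\langle\{x\oplus y\}\rangle$. \qed

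\section{On the countability assumptions}\label{sec5}

Each element of the ordinal $\omega_2$ has at most $\aleph_1$ predecessors. So the next result shows that in $ZFC$ the bound on initial segments in Theorem~\ref{loc} cannot be raised. The proof is Kunen's isomorphism of names argument \cite{Kun}.

\begin{proposition}\label{cohen}
If $\aleph_2$ Cohen reals are added to a model of CH, then $2^{\aleph_0}=\aleph_2$ and $\omega_2$ does not embed into Keisler's order.
\end{proposition}

\pf We force with finite partial functions from $\omega_2$ to $2$, and code theories by subsets of $\omega$. Suppose $p$ forces that $\langle\dot T_\alpha:\alpha<\omega_2\rangle$ is strictly increasing. We may take $\dot T_\alpha$ to be a nice name with a countable support $S_\alpha\supseteq\mathrm{dom}(p)$.

By CH, $\aleph_2$ of the supports form a $\Delta$-system. By CH again, among these there are $\alpha<\beta$ and a bijection $S_\alpha\to S_\beta$ which fixes the root pointwise and takes $\dot T_\alpha$ to $\dot T_\beta$. This bijection and its inverse extend to an involution of $\omega_2$. The induced automorphism of the forcing fixes $p$ and interchanges the two names. Since $\kle$ is definable without parameters, $p$ forces $\dot T_\beta\kle\dot T_\alpha$, a contradiction. \qed

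Together with \cite{MS} and \cite{Par}, this shows that $ZFC$ does not decide whether every partial order of size $2^{\aleph_0}$ embeds into Keisler's order. Countability also matters in Theorem~\ref{main}(c):

\begin{proposition}
Some set of theories of the form $T(\bar z)$ has no least upper bound in Keisler's order.
\end{proposition}

\pf Let $\Omega=2^{<\omega}$. For $v\in2^\omega$ let $T_v=T[\bar a]$, where $\bar a$ is constant with value $br(v)$. Let $T^v=T[\bar b]$, where $\bar b$ lists the sets
$$\{\tau\in\Omega:\tau\subseteq\sigma\text{ or }\sigma\subseteq\tau\},\qquad\sigma\in\Omega\setminus br(v).$$
By (\ref{red}), $T_w\kle T^v$ if and only if $w\ne v$.

Suppose $A\subseteq2^\omega$ and $T$ is a least upper bound of $\{T_w:w\in A\}$. For $v\notin A$ we have $T\kle T^v$, and therefore $T_v\kle T$ fails. So $A=\{v:T_v\kle T\}$. There are only $2^{\aleph_0}$ theories up to renaming of symbols, so some $A$ has no such $T$. \qed

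\section{Concluding remarks}\label{sec6}

We embedded the Turing degrees into Keisler's order as a partial order, and the truth-table degrees as an upper semilattice. The proof of Theorem~\ref{joins} uses uniform continuity, which Turing functionals lack. Under CH joins can be preserved for the Turing degrees too: the sets $\{\mathbf c:\mathbf a\not\le\mathbf c\}$ generate a Boolean algebra of size $\aleph_1$, and \cite{Par} and Theorem~\ref{main} apply.
\medskip

\noindent{\bf Question 1:\ } Does $ZFC$ prove that the Turing degrees embed into Keisler's order as an upper semilattice?
\medskip

On the theories $T(\bar z)$ Keisler's order is a Borel relation, by Theorem~\ref{main}. A positive answer to the next question would therefore need theories of a different kind.
\medskip

\noindent{\bf Question 2:\ } Does every analytic quasi-order have a Borel embedding into Keisler's order?

\end{document}
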